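\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gb}{\mathcal{G}(n,n,p)}

\title{The vertex colouring game on random bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the vertex colouring game, Alice and Bob take turns properly colouring the vertices of a graph with $k$ colours. Alice wins if the whole graph gets coloured, and the least $k$ for which she can guarantee this is the game chromatic number. Bohman, Frieze and Sudakov conjectured that the game chromatic number of the random bipartite graph $\Gb$ has order $n/\log_b(np)$, where $b=1/(1-p)$, and proved a lower bound which is smaller by a factor of order $\log n$. In this paper we prove their conjecture. Namely, whenever $np\to\infty$ and $p$ is bounded away from $1$, we show that this number is a.a.s.\ between $(1/2-o(1))n/\log_b(np)$ and $(1+o(1))n/\log_b(np)$.
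\end{abstract}

\section{Introduction}\label{sec::intro}

Competitive graph colouring was invented by Brams (see~\cite{Gardner}) and rediscovered by Bodlaender~\cite{Bod}. It is a close relative of the positional games which are surveyed in~\cite{HKSS}. Let $G$ be a graph and let $k$ be a positive integer. Two players, Alice and Bob, move alternately, with Alice starting. A move consists of giving an uncoloured vertex a colour from $[k]$ which is \emph{available} there, that is, which appears on none of its neighbours. Bob wins as soon as some uncoloured vertex has no available colour, and Alice wins if all the vertices get coloured. The \emph{game chromatic number} $\chi_g(G)$ is the least $k$ for which Alice has a winning strategy.

The study of this game on random graphs was initiated by Bohman, Frieze and Sudakov~\cite{BFS}. Write $b=1/(1-p)$. They proved that, if $np$ is at least a sufficiently large power of $\log n$, then a.a.s.\ (with probability $1-o(1)$) the game chromatic number of $\mathcal{G}(n,p)$ has order $n/\log_b(np)$. Frieze, Haber and Lavrov~\cite{FHL} extended this to large constant average degree, and Keusch and Steger~\cite{KS} found the leading constant for $p\ge n^{-o(1)}$.

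This paper concerns the random bipartite graph $\Gb$, which has two parts of size $n$ and contains each of the $n^2$ possible edges independently with probability $p$. Here the ordinary chromatic number is at most $2$, so the need for many colours is entirely due to Bob. It was proved in~\cite{BFS} that a.a.s.
$$
\frac{n}{10\log n\cdot\log_b(np)}\le\chi_g(\Gb)\le\frac{\alpha n}{\log_b(np)}
$$
holds for every constant $\alpha>2$, where the upper bound requires $np\ge(\log n)^{K(\alpha)}$. In Section 5 of~\cite{BFS} it is conjectured that $n/\log_b(np)$ is the correct order of magnitude. As far as we know, the lower bound has not been improved since, even for $p=1/2$. Our main result removes the factor $\log n$.

\begin{theorem}\label{th::Bob}
Let $\eps,\eta>0$ be constants, let $p\le1-\eta$ and assume that $np\to\infty$. Then a.a.s.\ Bob has a winning strategy on $\Gb$ for every $k\le(1/2-\eps)n/\log_b(np)$.
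\end{theorem}

Our second result supplies an upper bound in the same range of $p$. It also halves the constant from~\cite{BFS}.

\begin{theorem}\label{th::Alice}
Let $\eps,\eta>0$ be constants, let $p\le1-\eta$ and assume that $np\to\infty$. Then a.a.s.\ Alice has a winning strategy on $\Gb$ for every $k\ge(1+\eps)n/\log_b(np)$.
\end{theorem}

Together these theorems settle the conjecture. They do not determine the leading constant, which they place between $1/2$ and $1$.

Let us explain where the logarithm was lost. If Alice uses a colour on one side and Bob answers with the same colour on the other side, then the colour becomes unavailable on both sides at about the same rate. The outcome is decided at the very end of this race. A union bound over Alice's moves controls the race only while more than about $\log^2(np)/p$ vertices remain available, whereas Bob has to continue until fewer than $\log(np)/p$ remain. In between, Alice might use a set which she has prepared in advance and which dominates the other side unusually fast. She might also steer the last available vertices of many colours into one small set, and then colour this set.

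Our approach comes from the work of Hefetz, Krivelevich and Tan~\cite{HKT} on Client-Waiter games on random graphs. There, one player chooses uniformly at random among the elements offered to him. The probability that he misses a given set is then bounded by a product over the rounds, however his opponent adapts, and a union bound yields a winning strategy. (For random strategies in positional games see also~\cite{BL}.) The other player wins by means of a box game~\cite{CE}, which is analysed by counting the boxes that pass from one level to the next. We use both halves of this scheme. Bob plays the end of every race at random. We show that the vertices on which Alice could rely lie in a few small sets, and random moves destroy these sets \emph{without Bob having to know them}. Alice, in turn, plays a box game whose levels measure how cheaply a group of vertices could be deprived of its colours.

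We borrow several other ideas. Letting Bob play on one side only is taken from Section 4 of~\cite{BFS}, and eliminating a maximal family of disjoint exceptional sets is taken from Section 2 of that paper. Random replies by Bob, and a closure argument for sparse endgames, appear in~\cite{FHL}. Box games were applied to the colouring game in~\cite{KS}. Finally, we use a fingerprint argument in the style of Kleitman and Winston~\cite{KW}, and the activation strategy of Kierstead~\cite{Kier}.

\section{Preliminaries}\label{sec::prelim}

Throughout the paper, $0<\eps<1/2$ and $0<\eta<1$ are constants, $p\le1-\eta$ and $d=np\to\infty$. We assume that $d$ is large whenever this is needed, and implicit constants may depend on $\eps$ and $\eta$. Logarithms without a base are natural. We write
$$
\ell=\log d,\qquad L=\log\ell,\qquad u=1/p,\qquad\lambda=-\log(1-p).
$$
Thus $p\le\lambda\le p/\eta$ and $\log_b(np)=\ell/\lambda$.

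For a set of vertices $S$, let $N(S)$ denote the set of vertices with a neighbour in $S$. The parts of $G\sim\Gb$ are denoted by $X$ and $Y$, and we fix a partition $Y=Y_1\cup Y_2$ with $|Y_2|=\lfloor n/2\rfloor$. For a subset $S$ of one part, let $\nu(S)=n(1-p)^{|S|}$ be the expected number of its non-neighbours in the other part. We set
$$
m_0=\left\lfloor\frac{\ell-6L}{\lambda}\right\rfloor\qquad\text{and}\qquad m_1=\left\lfloor\frac{21L}{4\lambda}\right\rfloor,
$$
and call $S$ \emph{light} if $|S|\le m_0$, or equivalently if $\nu(S)\ge\ell^6u$. Note that $m_0+m_1\le\ell/\lambda$, that $m_1\le6Lu$, and that
\begin{equation}\label{eq::m}
\ell^6u\le n(1-p)^{m_0}\le\ell^6u/\eta,\qquad\ell^{-21/4}\le(1-p)^{m_1}\le\ell^{-21/4}/\eta.
\end{equation}
Each part has at most $(en/m_0)^{m_0}\le\exp\{\ell^2u\}$ light subsets.

We need two standard probabilistic inequalities. For the first see, e.g.,~\cite{JLR}.

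\begin{theorem}[Chernoff]\label{th::Chernoff}
Let $T$ be a binomial random variable with mean $\mu$, let $0<a\le1$ and let $t>0$. Then
$$
\mathbb{P}[T\le(1-a)\mu]\le e^{-a^2\mu/2},\quad\mathbb{P}[T\ge(1+a)\mu]\le e^{-a^2\mu/3},\quad\mathbb{P}[T\ge t]\le(e\mu/t)^t.
$$
\end{theorem}

\begin{theorem}[van den Berg and Kesten~\cite{BK}]\label{th::BK}
Let $\mathcal{A}_1,\ldots,\mathcal{A}_h$ be increasing families of subsets of a finite set, and let $T$ contain each element of this set independently with probability $p$. The probability that $T$ has pairwise disjoint subsets $T_1\in\mathcal{A}_1,\ldots,T_h\in\mathcal{A}_h$ is at most $\prod_{i=1}^h\mathbb{P}[T\in\mathcal{A}_i]$.
\end{theorem}Section~\ref{sec::tools} contains our game-theoretic lemmas, including a criterion for Alice's win on an arbitrary graph. Section~\ref{sec::random} collects the properties of $\Gb$ which we need. Theorem~\ref{th::Bob} is proved in Section~\ref{sec::Bob} and Theorem~\ref{th::Alice} in Section~\ref{sec::Alice}. Some questions are raised in Section~\ref{sec::open}.

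\section{Game-Theoretic Tools}\label{sec::tools}

The colouring game is finite and has perfect information, so one of the players has a winning strategy. Hence, in order to show that Bob wins, it is enough to give a randomised strategy which beats every fixed strategy of Alice with positive probability. We will use the following form of the product bound from~\cite{HKT}.

\begin{lemma}\label{lem::product}
Fix a strategy of Alice and a randomised strategy of Bob. Suppose that some of Bob's moves receive a name before they are made, and that no name is used twice. Suppose also that, conditioned on the preceding play, each named move is bad with probability at most $\gamma>0$. Then, for any $t$ given names, the probability that all of them are used for bad moves is at most $\gamma^t$.
\end{lemma}

\begin{proof}
At any moment, let $s$ be the number of given names used so far. Consider the random variable which equals $\gamma^{-s}$ if all of these $s$ moves were bad, and equals $0$ otherwise. It is a non-negative supermartingale which starts at $1$, and it ends at $\gamma^{-t}$ on the event in question.
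\end{proof}

We turn to Alice. For a vertex $v$ and a set $S$, say that a neighbour $y$ of $v$ \emph{links $v$ to $S$} if $y$ belongs to $S\setminus\{v\}$ or has a neighbour in $S\setminus\{v\}$. Let $c(v,S)$ be the number of such neighbours.

\begin{lemma}\label{lem::links}
Let $S$ be a non-empty set of vertices of a graph in which every set $U$ of size at most $17|S|$ spans at most $5|U|/4$ edges. Then fewer than $|S|/2$ vertices $v\in S$ satisfy $c(v,S)\ge16$.
\end{lemma}

\begin{proof}
Suppose that the set $H$ of these vertices has size at least $|S|/2$. Let every $v\in H$ choose $16$ neighbours which link it to $S$, and let $Z$ be the set of chosen vertices outside $S$. Then $|Z|\le16|H|$. An edge inside $S$ accounts for at most two choices. A vertex of $Z$ which has $a$ neighbours in $S$ accounts for at most $a$ choices, and $a\ge1+a/2$ since $a\ge2$. Hence $S\cup Z$ spans at least $|Z|+8|H|$ edges. It follows that $8|H|\le5|S|/4+|Z|/4\le13|H|/2$, a contradiction.
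\end{proof}

Fix an integer $k_0>40$. A \emph{label} is a pair $(v,i)$, where $v$ is a vertex and $i\in[k_0]$. A set of labels $P$ \emph{threatens} $v$ if it contains $k_0-40$ labels whose vertices are distinct neighbours of $v$ and whose colours are distinct. It threatens a set of vertices if it threatens each of them. We identify a partial $k_0$-colouring with its set of labels, but in general a vertex may have several labels in $P$.

\begin{theorem}\label{th::criterion}
Let $J$, $M$ and $g\ge3$ be positive integers, let $r=Jg$ and let $M'=M((2J+8)/g)^J$. Suppose that a graph $G$ has the following properties.
\begin{description}
\item[A1] A partial $k_0$-colouring together with at most $2rM$ further labels never threatens more than $M$ vertices.
\item[A2] No non-empty set $D$ of size at most $M$ is threatened by a set of at most $r|D|$ labels.
\item[A3] Every set $U$ of size at most $34M'$ spans at most $5|U|/4$ edges.
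\end{description}
Then Alice has a winning strategy on $G$ for every $k\ge k_0$.
\end{theorem}

\begin{proof}
\emph{Time $t$} is the moment at which $t$ vertices have been coloured. Let $P_t$ be the set of labels played by then; colours outside $[k_0]$ are ignored. Alice maintains permanent \emph{marks} of levels $0,\ldots,J$ and an ordered set $S$, which is initially empty. At every time $t$ she performs three steps.
\begin{enumerate}
\item If $S$ has no uncoloured vertex, she \emph{restarts}, that is, she empties $S$.
\item For each $0\le j\le J$ she repeats the following for as long as possible. She finds a non-empty set $D$ of at most $M$ uncoloured vertices without a $j$-mark, and a set $P$ of at most $(J-j)g|D|$ labels, such that $P_t\cup P$ threatens $D$. She gives every vertex of $D$ a $j$-mark, and calls $P$ the \emph{plan} of $D$.
\item She puts the vertices which have just received a $J$-mark in $S$. Let $s$ be the number of $J$-marks given since the last restart. While $|S|<2s$ and some $v\notin S$ has $c(v,S)\ge16$, she adds $v$ to $S$. The new vertices of $S$ are placed after the old ones. If possible, they are ordered so that each of them is linked to the set of earlier new vertices by at most $15$ neighbours.
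\end{enumerate}
Observe that $|S|\le2s$ always holds, and that every uncoloured vertex which is threatened by $P_t$ has a $J$-mark and lies in $S$.

If it is Alice's turn and $S$ has no uncoloured vertex, she colours an uncoloured vertex with a mark of the highest possible level, or any uncoloured vertex if none is marked. Otherwise, she \emph{visits} the first uncoloured vertex of $S$ which is adjacent to Bob's last vertex (or the first uncoloured vertex of $S$, if there is no such neighbour). When a vertex $x$ is visited for the first time, she goes on to visit the first uncoloured vertex of $S\cap(N(x)\cup\{x\})$. When a vertex is visited for the second time, she colours it and her turn ends.

\begin{claim}\label{cl::small}
At all times $|S|\le2M'$.
\end{claim}

\noindent\emph{Proof of the claim.} By \textbf{A2}, no marks are given at time $0$. The vertices with a $j$-mark are threatened by $P_t$ together with their plans. Their number grows by at most $M$ at once, so by \textbf{A1} and induction it never exceeds $M$.

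Call an uncoloured vertex \emph{$j$-urgent} if it lies in $S$ or has a mark of level at least $j$. Call a time \emph{$j$-quiet} if no vertex is $j$-urgent after the three steps. A \emph{$j$-interval} is an interval $(t_0,t_1]$ such that $t_0$ is $j$-quiet and no time strictly between $t_0$ and $t_1$ is $j$-quiet. Let $\mu_j$ be the largest number of marks of a single level $i\ge j$ which are given during one $j$-interval. Then $\mu_0\le M$.

At the times strictly inside a $j$-interval, Alice colours only $j$-urgent vertices. Each of them received a mark of level at least $j$, or entered $S$, during this interval. There are at most $(J+1)\mu_j+2\mu_j$ such vertices, so a $j$-interval has length at most $2+(2J+6)\mu_j$.

Now let $i\ge j\ge1$. Every $j$-interval is contained in a $(j-1)$-interval $(t_0,t_1]$. Let $D$ be the set of vertices which receive an $i$-mark in $(t_0,t_1]$, and suppose that $D\neq\emptyset$. At time $t_0$ these vertices were uncoloured and had no $(j-1)$-mark. They are threatened by $P_{t_0}$ together with their plans and with $P_{t_1}\setminus P_{t_0}$. Since $|D|\le M$ and Step 2 had terminated at time $t_0$, we must have
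$$
(J-i)g|D|+(t_1-t_0)>(J-j+1)g|D|.
$$
Hence $|D|<(t_1-t_0)/g$, and so $\mu_j\le(2+(2J+6)\mu_{j-1})/g$. As the $\mu_j$ are integers and $g\ge3$, this gives $\mu_j\le(2J+8)\mu_{j-1}/g$. Thus $\mu_J\le M'$. Every $J$-quiet time is followed by a restart, so $|S|\le2s\le2\mu_J\le2M'$. \hfill$\Box$\medskip

By Claim~\ref{cl::small} and \textbf{A3}, Lemma~\ref{lem::links} applies to all non-empty subsets of $S$. This has two consequences. First, Step 3 never ends with $|S|=2s>0$, as then at least half of the vertices $v\in S$ would have $c(v,S)\ge16$. So it ends with $c(v,S)\le15$ for every $v\notin S$. Second, the new vertices can always be ordered as required, by repeatedly putting last a vertex which has at most $15$ links to the remaining new vertices. Writing $S_{<v}$ for the set of vertices preceding $v$ in $S$, we conclude that $c(v,S_{<v})\le30$ for every $v\in S$.

An uncoloured vertex outside $S$ sees at most $k_0-41$ colours of $[k_0]$ on its neighbours. Hence an uncoloured vertex $v$ sees at most $k_0-40$ such colours when it enters $S$. Let $y$ be a neighbour of $v$ which is coloured later, while $v$ is still uncoloured, and which does not link $v$ to $S_{<v}$. If Bob colours $y$, then Alice's next turn starts with a visit to $v$. If Alice colours $y$, then $y\in S$ and $y$ comes after $v$. In this case $v$ was already in $S$ when $y$ was first visited, and the next vertex to be visited was $v$. Different vertices $y$ give different visits, and $v$ is visited at most once while it stays uncoloured. Allowing for Bob's latest move, there are at most two such vertices $y$. Therefore an uncoloured vertex never sees more than $k_0-40+30+2<k_0$ colours of $[k_0]$, and Alice wins.
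\end{proof}

\section{Properties of Random Bipartite Graphs}\label{sec::random}

Throughout this section $G\sim\Gb$. The first four lemmas are needed for Bob's strategy, and the last two for Alice's.

\begin{lemma}\label{lem::light}
A.a.s.\ every light $S\subseteq X$ satisfies $|Y\setminus N(S)|\le2\nu(S)$ and $|Y_2\setminus N(S)|\ge0.4\nu(S)$, and every light $S\subseteq Y$ satisfies $|X\setminus N(S)|\le2\nu(S)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{th::Chernoff}, each inequality fails for a given $S$ with probability $\exp\{-\Omega(\ell^6u)\}$. There are at most $2\exp\{\ell^2u\}$ light sets.
\end{proof}

\begin{lemma}\label{lem::many}
A.a.s.\ the following hold for every family $S_1,\ldots,S_r$ of pairwise disjoint light subsets of $X$.
\begin{itemize}
\item[(i)] If $R\subseteq Y$, $|R|\ge\eps n/2$ and $|R\setminus N(S_i)|\le\eps\nu(S_i)/4$ for every $i$, then $\sum_i\nu(S_i)\le32n/\eps$.
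\item[(ii)] If $W\subseteq Y$, $|W|\le n\ell^{-0.99}$ and $|W\setminus N(S_i)|\ge\ell^{-0.95}\nu(S_i)$ for every $i$, then $\sum_i\nu(S_i)\le n\ell^{-0.03}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $R$ or $W$. The conditions for different $i$ are independent. By Theorem~\ref{th::Chernoff}, the $i$th condition has probability at most $\exp\{-\gamma\nu(S_i)\}$, where $\gamma=\eps/16$ in (i) and $\gamma=\ell^{-0.95}$ in (ii). Hence the probability that some family with $\sum_i\nu(S_i)>x$ satisfies all the conditions is at most
$$
e^{-\gamma x/2}\sum_{r\ge1}\exp\{r(\ell^2u-\gamma\ell^6u/2)\}\le e^{-\gamma x/2}.
$$
For the stated bounds $x$, this is $e^{-n}$ in (i) and $\exp\{-n\ell^{-0.98}/2\}$ in (ii). There are at most $2^n$ choices of $R$ and at most $\exp\{2Ln\ell^{-0.99}\}$ choices of $W$.
\end{proof}

The next lemma deals with events which are too likely to be excluded by a union bound. It shows that all of their occurrences can be blamed on one small set.

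\begin{lemma}\label{lem::blame}
Let $A$ and $B$ be disjoint sets with $|A|\le\ell^7u$, and let every pair in $A\times B$ be an edge independently with probability $p$. Let $\rho\ge\ell^{1/4}$ and $E>0$. For some pairs $(P,Q)$ of disjoint subsets of $A$ with $Q\ne\emptyset$, let $\mathcal{E}(P,Q)$ be an event which depends only on the edges at $P\cup Q$. Suppose that, conditioned on any outcome of the edges at $P$, it has probability at most $\exp\{-\rho(|P|+|Q|+u)\}$. Then the following holds with probability at least $1-e^{-E}$. There is a set $Z\subseteq A$ of size at most $2E/\rho$ which meets $Q$ whenever $\mathcal{E}(P,Q)$ holds; and if $2E/\rho<u$, then none of the events holds.
\end{lemma}

\begin{proof}
Call a sequence $(P_1,Q_1),\ldots,(P_r,Q_r)$ \emph{fresh} if every $Q_i$ is disjoint from $\bigcup_{j<i}(P_j\cup Q_j)$. Its \emph{weight} is $\sum_i(|P_i|+|Q_i|+u)$. Conditioning successively, we see that all the events of a fresh sequence of weight $x$ hold with probability at most $e^{-\rho x}$. Moreover,
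$$
\sum_{(P,Q)}e^{-\rho(|P|+|Q|+u)/2}\le e^{-\rho u/2}\left(1+2e^{-\rho/2}\right)^{|A|}\le\frac12.
$$
So the probability that all the events of some fresh sequence of weight greater than $2E/\rho$ hold is at most $e^{-E}\sum_{r\ge1}2^{-r}=e^{-E}$. If there is no such sequence, take a maximal fresh sequence of events which hold, and let $Z=\bigcup_i(P_i\cup Q_i)$. If $2E/\rho<u$, then this sequence is empty.
\end{proof}

A \emph{frame} consists of a light set $X'\subseteq X$, a set $Y'\subseteq Y$ of size $m_0$, and a set $Y_*\in\{Y,Y_2\}$. With a frame we associate the sets
$$
A=X\setminus(X'\cup N(Y'))\qquad\text{and}\qquad B=Y_*\setminus(Y'\cup N(X')).
$$
By Lemma~\ref{lem::light} and~\eqref{eq::m}, a.a.s.\ every frame satisfies
\begin{equation}\label{eq::frame}
|A|\le2\ell^6u/\eta\qquad\text{and}\qquad\ell^6u/3\le\nu(X')/3\le|B|\le2\nu(X').
\end{equation}
For $P\subseteq A$ we write $B_P=B\setminus N(P)$. Set
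$$
z=L^{1/2},\qquad\delta=L^{-1/8},\qquad\xi=\exp\{-L^{1/5}\}.
$$
A vertex is \emph{poor for} $Q$ if it has fewer than $(1-\delta)p|Q|$ neighbours in $Q$. A set $V\subseteq B$ is \emph{admissible} if $|B\setminus V|\le3\ell^{-0.95}|B|$.

\begin{lemma}\label{lem::frame}
A.a.s.\ every frame has the following two properties.
\begin{itemize}
\item[(i)] There is a set $Z_0\subseteq A$ with $|Z_0|\le\ell^2u$ for which the following holds. Let $P,Q\subseteq A$ be disjoint sets with $|P|\le m_1$ and $|Q|\ge zu$. Suppose that $|B_P|\ge\ell^{5/2}u$, or that $|B_P|\ge\ell^{1/2}u$ and $Q\cap Z_0=\emptyset$. Then at most $\xi|B_P|$ vertices of $B_P$ are poor for $Q$.
\item[(ii)] For every admissible $V$ there are sets $Z_2(V),\ldots,Z_{11}(V)\subseteq A$ with $|Z_j(V)|\le\ell^{j/2-0.8}u$ for which the following holds. If $S\subseteq A$, $|S|\le m_1$ and
\begin{equation}\label{eq::few}
|S\cap Z_j(V)|\le\frac{(j-1)L}{2\lambda}\qquad\text{for every }2\le j\le11,
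\end{equation}
then $\frac12|B|(1-p)^{|S|}\le|V\setminus N(S)|\le2|B|(1-p)^{|S|}$.
\end{itemize}
\end{lemma}

\begin{proof}
There are at most $2\exp\{2\ell^2u\}$ frames. Fix one, expose the edges at $X'\cup Y'$, and assume~\eqref{eq::frame}. The edges between $A$ and $B$ are still independent. It suffices to show that each property fails with probability $O(\exp\{-3\ell^2u\})$.

(i) Let $\tau\in\{\ell^{1/2},\ell^{5/2}\}$. For $|P|\le m_1$ and $|Q|\ge zu$, let $\mathcal{E}(P,Q)$ be the event that $|B_P|\ge\tau u$ and more than $\xi|B_P|$ vertices of $B_P$ are poor for $Q$. Given the edges at $P$, the vertices of $B_P$ are poor independently, each with probability at most $\pi=\exp\{-\delta^2p|Q|/2\}$. Since $\delta^2p|Q|\ge L^{1/4}$, we have $e\pi/\xi\le\exp\{-\delta^2p|Q|/4\}$. By Theorem~\ref{th::Chernoff}, the conditional probability of $\mathcal{E}(P,Q)$ is thus at most $\exp\{-\xi\tau\delta^2|Q|/4\}$. As $|P|+|Q|+u\le8L^{1/2}|Q|$ and $\xi\delta^2/(32L^{1/2})\ge\ell^{-1/4}$, Lemma~\ref{lem::blame} applies with $\rho=\tau\ell^{-1/4}$ and $E=3\ell^2u$. For $\tau=\ell^{1/2}$ it gives the set $Z_0$. For $\tau=\ell^{5/2}$ we have $2E/\rho<u$, so none of the events holds.

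(ii) Fix an admissible $V$ and $1\le j\le11$, and let $\mu_j=|B|\ell^{-j/2}/2$. For disjoint $P$ and $Q\neq\emptyset$ with $|P|+|Q|\le m_1$, put $\mu=|V\setminus N(P)|(1-p)^{|Q|}$. Let $\mathcal{E}_j(P,Q)$ be the event that $\mu\ge\mu_j$ and that $|V\setminus N(P\cup Q)|$ differs from $\mu$ by more than $\mu/100$. Given the edges at $P$, its probability is at most $2\exp\{-\mu_j/30000\}$. Since $|P|+|Q|+u\le7Lu$, we may apply Lemma~\ref{lem::blame} with
$$
\rho=\frac{\mu_j}{L^2u}\ge\ell^{1/4}\qquad\text{and}\qquad E=\ell^{-0.9}|B|.
$$
We obtain a set $Z_j=Z_j(V)$ of size at most $2E/\rho=4L^2\ell^{j/2-0.9}u\le\ell^{j/2-0.8}u$. For $j=1$ this is less than $u$, so we may take $Z_1=\emptyset$. There are at most $\exp\{\ell^{-0.94}|B|\}$ admissible sets. Hence the probability of a failure for some $V$ and $j$ is at most
$$
11\exp\{(\ell^{-0.94}-\ell^{-0.9})|B|\}\le\exp\{-3\ell^2u\}.
$$

Now let $S$ be as in the statement. We prove by induction on $0\le j\le11$ that every $S'\subseteq S$ with $|S'|\le jL/(2\lambda)$ satisfies
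$$
0.99^j\le\frac{|V\setminus N(S')|}{|V|(1-p)^{|S'|}}\le1.01^j.
$$
This is trivial for $j=0$. For $j\ge1$, let $P=S'\cap Z_j$ and $Q=S'\setminus Z_j$. By~\eqref{eq::few}, the induction hypothesis applies to $P$, so we may assume that $Q\ne\emptyset$. It also gives $\mu\ge0.99^{j-1}|V|\ell^{-j/2}\ge\mu_j$. Since $Q$ misses $Z_j$, the event $\mathcal{E}_j(P,Q)$ does not hold, and the induction step follows. Taking $j=11$ and $S'=S$ completes the proof, as $0.99|B|\le|V|\le|B|$.
\end{proof}

For the remaining two lemmas we set
\begin{equation}\label{eq::Aparam}
k_0=\left\lceil\frac{(1+\eps)n\lambda}{\ell}\right\rceil,\quad M=\lfloor nd^{-\eps/20}\rfloor,\quad g=\lfloor d^{\eps/200}\rfloor,\quad J=\left\lceil\frac{1500}{\eps}\right\rceil,\quad r=Jg.
\end{equation}
Note that $d/\ell\le k_0\le d$.

\begin{lemma}\label{lem::threat}
A.a.s.\ every set of labels which has at most $(1+\eps/2)n$ labels on each part threatens at most $M$ vertices.
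\end{lemma}

\begin{proof}
By symmetry, it suffices to show that a.a.s.\ no set $P$ of at most $(1+\eps/2)n$ labels on $Y$ threatens $M/2$ or more vertices of $X$. Fix $P$, and call a colour \emph{rare} if it appears in at most $(1-\eps/8)\ell/\lambda$ labels of $P$. Since $(1+\eps)(1-\eps/8)^2\ge1+\eps/2$, at least $\eps k_0/8$ colours are rare. Choose $41$ disjoint groups of $h=\lfloor\eps k_0/328\rfloor$ rare colours each.

A vertex $v\in X$ has a neighbour labelled with a given rare colour with probability at most $1-d^{-1+\eps/8}$. If $v$ is threatened, then all the colours of some group appear on distinct neighbours of $v$. By Theorem~\ref{th::BK}, this has probability at most
$$
41\left(1-d^{-1+\eps/8}\right)^h\le\exp\{-d^{\eps/10}\},
$$
independently for different $v\in X$. There are at most $(ek_0/2)^{2n}\le\exp\{3n\ell\}$ choices of $P$. The probability of failure is thus at most $\exp\{3n\ell\}\cdot2^n\cdot\exp\{-Md^{\eps/10}/2\}=o(1)$.
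\end{proof}

\begin{lemma}\label{lem::sparse}
A.a.s.\ the following hold for every non-empty $U\subseteq V(G)$.
\begin{itemize}
\item[(i)] If $|U|\le n/d^6$, then $U$ spans fewer than $5|U|/4$ edges.
\item[(ii)] If $|U|\le2rM$, then $U$ spans fewer than $k_0|U|/(5r)$ edges.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem~\ref{th::Chernoff}, the expected number of sets of size $a$ which span at least $xa$ edges is at most $\theta^a$, where
$$
\theta=\frac{2en}{a}\left(\frac{eap}{4x}\right)^x.
$$
It suffices to show that $\theta=o(1)$ uniformly in $a$. In (i) we have $x=5/4$ and $\theta=O(d^{5/4}(a/n)^{1/4})=O(d^{-1/4})$. In (ii) we have $x=k_0/(5r)\ge d^{1/2}$ and
$$
\frac{eap}{4x}\le\frac{4r\ell a}{n}\le8r^2\ell d^{-\eps/20}\le\frac12,
$$
so that $\theta\le8er\ell\cdot2^{1-x}=o(1)$.
\end{proof}

\section{Bob's side of the game}\label{sec::Bob}

\noindent\emph{Proof of Theorem~\ref{th::Bob}}. Fix a graph $G$ which satisfies the conclusions of Lemmas~\ref{lem::light}, \ref{lem::many} and~\ref{lem::frame}. Fix also a choice of the sets $Z_0$ and $Z_j(V)$ for every frame and every admissible $V$. Let $k\le(1/2-\eps)n\lambda/\ell$, and fix a strategy of Alice. We describe a randomised strategy for Bob and show that it wins with positive probability.

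\paragraph{Bob's strategy:} Bob colours only vertices of $Y$. At first every colour is \emph{active}. To \emph{serve} an active colour $i$ is to attempt to use it according to the two stages below. A successful attempt is called a \emph{pick}. If the attempt fails, then $i$ is \emph{blocked} and stops being active. A colour also stops being active after $m_0+m_1$ picks, and it is then \emph{complete}.

If Alice has just used an active colour on $X$, then Bob serves this colour. If she did anything else, or if this attempt fails, then he makes an \emph{extra} pick. For this he serves an active colour with the fewest extra picks so far, and repeats until an attempt succeeds. We write $X_i$ for the current set of vertices of $X$ which have colour $i$.

\paragraph{Stage 1:} This stage consists of the first $m_0$ picks of colour $i$. Bob colours an arbitrary uncoloured vertex of $Y\setminus N(X_i)$, which he takes in $Y_1$ if possible. The attempt fails if there is no such vertex. The colour is called \emph{ahead} if it receives at least $2m_1$ extra picks during Stage 1.

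\paragraph{Stage 2:} At the end of Stage 1, colour $i$ determines a frame. Here $X'=X_i$, the set $Y'$ consists of the $m_0$ picks, $Y_*=Y$ if $i$ is ahead, and $Y_*=Y_2$ otherwise. Let $A$ and $B$ be the sets associated with this frame. At the $t$th attempt of Stage 2, let $S_t=X_i\setminus X'$; note that $S_t\subseteq A$ and $|S_t|\le t\le m_1$. The attempt fails if the number of uncoloured vertices in $B_{S_t}$ is less than
\begin{equation}\label{eq::block}
\frac{\eps}{100}\max\left\{|B_{S_t}|,\ |B|(1-p)^{|S_t|}\right\}.
\end{equation}
Otherwise Bob colours one of these vertices, $y_t$, chosen uniformly at random.

\bigskip

We may assume that play continues until no colour is active, as otherwise Bob has already won. At that moment, which we call \emph{the end}, he has made at most $k(m_0+m_1)\le(1/2-\eps)n$ picks. So at least $\eps n$ vertices of each part are uncoloured. Let $a_i$ be the number of uncoloured vertices of $X$ at which colour $i$ is available at the end. It suffices to prove that, with probability $1-o(1)$,
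\begin{equation}\label{eq::goal}
\sum_{i=1}^ka_i=o(n),
\end{equation}
since then some uncoloured vertex of $X$ has no available colour. We will repeatedly use the following observation. If Bob is about to serve a colour $i$ which has had $\beta$ picks, $\beta_{\rm ex}$ of them extra, then
\begin{equation}\label{eq::balance}
\beta-\beta_{\rm ex}\le|X_i|\le\beta-\beta_{\rm ex}+1.
\end{equation}

The \emph{opening} of the game lasts for as long as some active colour has had fewer than $3m_1$ extra picks. A colour which is not ahead is active only during the opening. Let $W$ be the set of vertices of $Y_2$ which are coloured during the opening, and let $w=nL^2/\ell$.

\begin{claim}\label{cl::W}
We have $|W|\le w$.
\end{claim}

\begin{proof}
There are at most $3km_1$ extra picks in the opening, so Alice makes at most $3km_1+1$ moves in $Y$ during this time. There are at most $km_1$ picks in Stage 2. Together these account for $O(nL/\ell)$ vertices.

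Let $R$ be the set of vertices of $Y_1$ which are still uncoloured after the opening. Then $|R|\ge n/2-(1/2-\eps)n-o(n)\ge\eps n/2$. Suppose that a colour $i$ has a Stage 1 pick in $Y_2$ during the opening. At that moment $X_i$ is light and $R\setminus N(X_i)=\emptyset$. By Lemma~\ref{lem::many}(i), there are $O(n/(\ell^6u))$ such colours. Each of them has at most $m_0\le\ell u$ picks in Stage 1, so they account for $O(n/\ell^5)$ vertices.
\end{proof}

\begin{claim}\label{cl::easy}
The colours which are blocked in Stage 1, and the blocked colours which are ahead, contribute $o(n)$ to $\sum_ia_i$.
\end{claim}

\begin{proof}
For each such colour, consider $X_i$ and the number $\beta$ of its picks at the moment when it is blocked. Put $\beta'=\min\{\beta,m_0\}$. By Lemma~\ref{lem::light} we have $a_i\le2n(1-p)^{\beta'}$.

Suppose first that $i$ is not ahead, and is thus blocked in Stage 1. Then $X_i$ is light and $a_i=O(\nu(X_i))$ by~\eqref{eq::balance}. Moreover $Y_2\setminus N(X_i)\subseteq W$, so $|W\setminus N(X_i)|\ge0.4\nu(X_i)$. By Claim~\ref{cl::W} and Lemma~\ref{lem::many}(ii), these colours contribute $O(n\ell^{-0.03})$.

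Suppose next that $i$ is ahead. By~\eqref{eq::balance} we have $|X_i|\le\beta'-m_1$. Hence $X_i$ is light and $a_i\le2(1-p)^{m_1}\nu(X_i)$. Let $R$ be the set of vertices of $Y$ which are uncoloured at the end. If $i$ is blocked in Stage 1, then $R\setminus N(X_i)=\emptyset$. If it is blocked in Stage 2, then both terms of the maximum in~\eqref{eq::block} are at most $2\nu(X_i)$, by Lemma~\ref{lem::light} and~\eqref{eq::frame}. In both cases $|R\setminus N(X_i)|\le\eps\nu(X_i)/4$. By Lemma~\ref{lem::many}(i), these colours contribute $O((1-p)^{m_1}n)=o(n)$.
\end{proof}

We now study the effect of the random picks. Consider a colour which reaches Stage 2. Let $t^*$ be the number of its attempts in this stage, and let $S=S_{t^*}$. For $Z\subseteq A$ and $1\le t\le t^*$, define
$$
Z(t)=Z\setminus\left(S_t\cup N(\{y_1,\ldots,y_{t-1}\})\right).
$$
Let $t_0=\lfloor3L/\lambda\rfloor$. Put $Q_t=Z(t)$ if $t\le t_0$, and $Q_t=Z(t)\setminus Z_0$ otherwise. We say that $y_t$ \emph{misses} $Z$ if $|Q_t|\ge zu$ and $y_t$ is poor for $Q_t$. The colour \emph{neglects} $Z$ if at least $q=\lceil L^{0.9}u\rceil$ of its picks miss $Z$.

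\begin{claim}\label{cl::neglect}
Suppose that to each colour we attach at most $12$ subsets of its set $A$, which are determined by the play up to the start of its Stage 2. For any $F$ given colours, the probability that each of them reaches Stage 2 and neglects an attached set is at most $\exp\{-L^{1.05}uF\}$.
\end{claim}

\begin{proof}
Suppose that the $t$th attempt succeeds. By~\eqref{eq::m}, \eqref{eq::frame} and~\eqref{eq::block}, we have $|B_{S_t}|\ge\eps\ell^{3/4}u/300\ge\ell^{1/2}u$. If $t\le t_0$, then in fact $|B_{S_t}|\ge\eps\ell^3u/300\ge\ell^{5/2}u$. So if $|Q_t|\ge zu$, then Lemma~\ref{lem::frame}(i) applies with $P=S_t$ and $Q=Q_t$. Bob chooses among at least $\eps|B_{S_t}|/100$ vertices, and thus $y_t$ misses a given attached set with conditional probability at most $100\xi/\eps$.

For each of the $F$ colours, choose an attached set and $q$ values of $t$. By Lemma~\ref{lem::product} and a union bound over these choices, the required probability is at most
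$$
\left[12\binom{m_1}{q}\left(\frac{100\xi}{\eps}\right)^q\right]^F\le\exp\left\{-qF\left(L^{1/5}-O(\log L)\right)\right\}\le\exp\{-L^{1.05}uF\}.\qedhere
$$
\end{proof}

Let $\Lambda=\exp\{L^{0.95}\}$, and note that $\Lambda=\ell^{o(1)}$.

\begin{claim}\label{cl::thin}
Consider a colour which does not neglect $Z_0$.
\begin{itemize}
\item[(i)] If it does not neglect $Z$, then $|Z(t)|\le\Lambda|Z|(1-p)^t+2zu$ for every $t\le t^*$.
\item[(ii)] If $V$ is admissible and the colour neglects none of $Z_2(V),\ldots,Z_{11}(V)$, then
$$
\tfrac12|B|(1-p)^{|S|}\le|V\setminus N(S)|\le2|B|(1-p)^{|S|}.
$$
\end{itemize}
\end{claim}

\begin{proof}
(i) We have $Q_{t+1}\subseteq Q_t\setminus N(y_t)$. So while $|Q_t|\ge zu$, every pick which does not miss $Z$ multiplies $|Q_t|$ by at most $1-(1-\delta)p\le(1-p)e^{\delta p/\eta}$. Since $\lambda q=O(L^{0.9})$ and $\delta pm_1=O(L^{7/8})$, it follows that
$$
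|Q_t|\le\max\left\{zu,\ |Z|(1-p)^{t-1-q}e^{\delta pt/\eta}\right\}\le\max\left\{zu,\ \Lambda|Z|(1-p)^t\right\}.
$$
This proves (i) for $t\le t_0$. If $t>t_0$, we apply the same bound to $Z_0$ at attempt $t_0$. As $\Lambda\ell^2u(1-p)^{t_0}<zu$, it gives $|Z_0(t)|\le|Z_0(t_0)|\le zu$. Now (i) follows from $Z(t)\subseteq Q_t\cup Z_0(t)$.

(ii) By Lemma~\ref{lem::frame}(ii), it is enough to verify~\eqref{eq::few}. Let $Z=Z_j(V)$ and $t=\lceil(j/2-0.7)L/\lambda\rceil$. If $t^*\le t$, then $|S|\le t$. Otherwise $S\cap Z\subseteq S_t\cup Z(t)$, because Alice cannot use this colour next to Bob's earlier picks. By (i) we have $|Z(t)|\le\Lambda\ell^{-0.1}u+2zu\le3zu$. In both cases $|S\cap Z|\le t+3zu\le(j-1)L/(2\lambda)$.
\end{proof}

Call a colour which reaches Stage 2 \emph{unlucky} if it neglects one of the twelve sets $Z_0,A,Z_2(B),\ldots,Z_{11}(B)$, and \emph{lucky} otherwise. Every colour in Stage 2 satisfies $a_i\le|A(t^*)|\le|A|$. By Claim~\ref{cl::neglect} with $F=1$, the expected contribution of the unlucky colours to $\sum_ia_i$ is at most
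$$
k\cdot\frac{2\ell^6u}{\eta}\cdot\exp\{-L^{1.05}\}=o(n).
$$
By Markov's inequality, they contribute $o(n)$ with probability $1-o(1)$. A complete lucky colour has $t^*=m_1$, so Claim~\ref{cl::thin}(i), \eqref{eq::m} and~\eqref{eq::frame} give $a_i\le\ell^{0.8}u$. These colours contribute at most $k\ell^{0.8}u=o(n)$.

In view of Claim~\ref{cl::easy}, only the following colours remain: those which are lucky, are not ahead, and are blocked in Stage 2. For such a colour $i$, let $h_i=|B|(1-p)^{|S|}$. By~\eqref{eq::m}, \eqref{eq::frame} and~\eqref{eq::balance}, we have $\ell^{3/4}u/3\le h_i\le\ell^{17}u$. Since $|A|=O(|B|)$ and $|S|\le t^*$, Claim~\ref{cl::thin}(i) gives
\begin{equation}\label{eq::ah}
a_i\le\Lambda^2h_i.
\end{equation}
For each of the $O(L)$ powers of two $\sigma\in[\ell^{3/4}u/6,\ell^{17}u]$, let $\mathcal{B}_\sigma$ be the set of remaining colours with $\sigma\le h_i<2\sigma$.

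\begin{claim}\label{cl::fingerprint}
For each $\sigma$, with probability at least $1-e^{-L}$ we have $\sum_{i\in\mathcal{B}_\sigma}h_i=O(n\ell^{-0.03})$.
\end{claim}

\begin{proof}
These colours are blocked because their last available vertices lie in $W$. We cannot use $W$ in Claim~\ref{cl::neglect}, since it depends on later moves. Instead, we approximate it by sets which can be predicted from a short guess.

Let $f=\lfloor3w/\sigma\rfloor$ and $F=\lceil fL\rceil$. Note that $f\to\infty$ and $k\le\ell^{18}f$. A \emph{guess} consists of a set $I$ of at most $f$ colours and, for each $i\in I$, a subset $C_i$ of $\{1,\ldots,\lfloor\ell^7u\rfloor\}$ of size at most $m_1$. There are at most $\exp\{O(L^2uf)\}$ guesses.

Given a guess, we build a set $\widehat W$ as the game proceeds, starting from the empty set. Fix an ordering of $V(G)$. Suppose that colour $i$ enters Stage 2, with sets $A$ and $B$, and let $V_i=B\setminus\widehat W$ for the current set $\widehat W$. If $V_i$ is admissible, attach the sets $Z_2(V_i),\ldots,Z_{11}(V_i)$ to $i$. If $i\in I$, let $\widehat S$ consist of the elements of $A$ whose positions in $A$ belong to $C_i$. Then add the first $\sigma/2$ vertices of $V_i\setminus N(\widehat S)$ to $\widehat W$ (or all of them, if there are fewer). At all times $|\widehat W|\le f\sigma/2\le n\ell^{-0.99}$.

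For a fixed guess, the sets attached to a colour are determined when it enters Stage 2. By Claim~\ref{cl::neglect}, the probability that for some guess at least $F$ colours neglect an attached set is at most
$$
\exp\{O(L^2uf)\}\cdot(e\ell^{18})^F\cdot\exp\{-L^{1.05}uF\}\le e^{-F}\le e^{-L}.
$$
Assume that this does not happen.

Looking back at the finished play, we now select one particular guess. Go through the colours of $\mathcal{B}_\sigma$ in the order in which they entered Stage 2, updating $\widehat W$ as above. If colour $i$ satisfies $|V_i\setminus N(S)|\ge\sigma/2$, then put $i$ in $I$ and choose $C_i$ so that $\widehat S=S$.

We have to check that $|I|\le f$. Let $i\in I$. As $i$ is lucky, Claim~\ref{cl::thin}(ii) with $V=B$ gives $|B_S|\le2h_i<4\sigma$. By~\eqref{eq::block}, fewer than $\sigma/25$ vertices of $B_S$ were uncoloured when $i$ was blocked. Since $i$ is not ahead, this happened during the opening, and $B_S\subseteq Y_2$. Hence at least $\sigma/3$ of the $\sigma/2$ new vertices which $i$ adds to $\widehat W$ lie in $W$. By Claim~\ref{cl::W}, we get $|I|\le3w/\sigma$, so we have indeed defined a guess.

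Every $i\in\mathcal{B}_\sigma\setminus I$ satisfies $|V_i\setminus N(S)|<\sigma/2\le h_i/2$. By Claim~\ref{cl::thin}(ii), either $i$ neglects an attached set or $V_i$ is not admissible. There are fewer than $F$ colours of the first kind. For a colour of the second kind, \eqref{eq::frame} shows that the final set $\widehat W$ satisfies
$$
|\widehat W\setminus N(X')|\ge|B\setminus V_i|>3\ell^{-0.95}|B|\ge\ell^{-0.95}\nu(X'),
$$
and that $h_i\le2\nu(X')$. The sets $X'$ of different colours are light and pairwise disjoint, so Lemma~\ref{lem::many}(ii) applies to them. We conclude that
$$
\sum_{i\in\mathcal{B}_\sigma}h_i\le2\sigma(f+F)+2n\ell^{-0.03}=O(wL)+2n\ell^{-0.03}=O(n\ell^{-0.03}).\qedhere
$$
\end{proof}

With probability $1-O(Le^{-L})$, the conclusion of Claim~\ref{cl::fingerprint} holds for every $\sigma$. By~\eqref{eq::ah}, the remaining colours then contribute $O(L\Lambda^2n\ell^{-0.03})=o(n)$. This proves~\eqref{eq::goal}. Since Alice's strategy was arbitrary, Bob has a winning strategy.
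{\hfill$\Box$\medskip}

\section{Alice's side of the game}\label{sec::Alice}

\noindent\emph{Proof of Theorem~\ref{th::Alice}}. Let $G$ satisfy the conclusions of Lemmas~\ref{lem::threat} and~\ref{lem::sparse}. We verify the three conditions of Theorem~\ref{th::criterion} for the parameters in~\eqref{eq::Aparam}.

A partial colouring has at most $n$ labels on each part, and $2rM=o(n)$. So \textbf{A1} follows from Lemma~\ref{lem::threat}.

Suppose that a non-empty set $D$ of size at most $M$ is threatened by a set $P$ of at most $r|D|$ labels. Let $U$ consist of $D$ and the vertices which are labelled in $P$. Then $|U|\le2r|D|\le2rM$, and $U$ spans at least $(k_0-40)|D|/2\ge k_0|U|/(5r)$ edges. This contradicts Lemma~\ref{lem::sparse}(ii), so \textbf{A2} holds.

Finally, $M'=O(ng^{-J})=O(nd^{-7.5})$. Hence $34M'\le n/d^6$, and \textbf{A3} follows from Lemma~\ref{lem::sparse}(i). By Theorem~\ref{th::criterion}, Alice wins for every $k\ge k_0$.
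{\hfill$\Box$\medskip}

\section{Concluding remarks and open problems}\label{sec::open}

We have shown that the game chromatic number of $\Gb$ is a.a.s.\ of order $n/\log_b(np)$ whenever $np\to\infty$ and $p$ is bounded away from $1$. The obvious remaining problem is to find the leading constant. The factor $1/2$ in Theorem~\ref{th::Bob} arises because Bob plays only on $Y$, and Alice may use up half of this part herself. We expect that $\chi_g(\Gb)=(1+o(1))n/\log_b(np)$ holds a.a.s., but we have not proved this. A proof would presumably have Bob answer on both sides. He would then lose the extra picks which keep the set $W$ in Claim~\ref{cl::W} small, and Lemma~\ref{lem::frame}(ii) would have to be replaced by a statement which averages over the colours.

It would also be interesting to know which pseudorandomness conditions force an explicit $d$-regular bipartite graph to have game chromatic number $\Omega(d/\log d)$. Our proof relies on independence at a very fine scale, and we do not know whether a bound on the second eigenvalue would be enough.

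\begin{thebibliography}{99}

\bibitem{BL} M. Bednarska and T. {\L}uczak, Biased positional games for which random strategies are nearly optimal, \emph{Combinatorica} 20 (2000), 477--488.

\bibitem{BK} J. van den Berg and H. Kesten, Inequalities with applications to percolation and reliability, \emph{J. Appl. Probab.} 22 (1985), 556--569.

\bibitem{Bod} H. L. Bodlaender, On the complexity of some coloring games, \emph{Internat. J. Found. Comput. Sci.} 2 (1991), 133--147.

\bibitem{BFS} T. Bohman, A. Frieze and B. Sudakov, The game chromatic number of random graphs, \emph{Random Structures Algorithms} 32 (2008), 223--235.

\bibitem{CE} V. Chv\'atal and P. Erd\H{o}s, Biased positional games, \emph{Ann. Discrete Math.} 2 (1978), 221--229.

\bibitem{FHL} A. Frieze, S. Haber and M. Lavrov, On the game chromatic number of sparse random graphs, \emph{SIAM J. Discrete Math.} 27 (2013), 768--790.

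\bibitem{Gardner} M. Gardner, Mathematical games, \emph{Scientific American}, April 1981.

\bibitem{HKSS} D. Hefetz, M. Krivelevich, M. Stojakovi\'c and T. Szab\'o, \emph{Positional Games}, Birkh\"auser, 2014.

\bibitem{HKT} D. Hefetz, M. Krivelevich and W. E. Tan, Waiter-Client and Client-Waiter Hamiltonicity games on random graphs, \emph{European J. Combin.} 63 (2017), 26--43.

\bibitem{JLR} S. Janson, T. {\L}uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{KS} R. Keusch and A. Steger, The game chromatic number of dense random graphs, \emph{Electron. J. Combin.} 21(4) (2014), \#P4.47.

\bibitem{Kier} H. A. Kierstead, A simple competitive graph coloring algorithm, \emph{J. Combin. Theory Ser. B} 78 (2000), 57--68.

\bibitem{KW} D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, \emph{Discrete Math.} 41 (1982), 167--172.

\end{thebibliography}

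\end{document}
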